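\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Line shape of a polaron in a dilute 2D Bose gas at finite temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green's function of a mobile impurity in a two-dimensional Bose gas at $T>0$ is analyzed within the Fr\"ohlich model at arbitrary coupling. For a large impurity mass $M$ and any subsonic velocity we prove that it decays as $t^{-\eta}e^{-\Gamma t}$, with relative error $O(\ln M/M)$ throughout the polaron lifetime. Both $\eta$ and $\Gamma$ are found explicitly. At zero momentum $\eta$ has the value predicted by one-loop theory. However, recoil moves the predicted branch point off the real axis by $\Gamma>0$, which is proportional to $T^5/M^2$ at low temperatures. For an arbitrary mass we prove that the quasiparticle residue vanishes at almost every momentum.
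\end{abstract}

\maketitle

\section{Introduction}

Thermal phonons strongly affect an impurity in a two-dimensional superfluid. Pastukhov \cite{Pastukhov} found that the one-loop inverse residue of the Fr\"ohlich polaron diverges logarithmically at any $T>0$. He interpreted this as a branch point $(z-\xi_p)^{\eta-1}$ of the Green's function and evaluated $\eta$ at lowest order for $p\to0$. That calculation does not show whether the logarithms exponentiate, or whether the singularity survives at higher orders.

Since then the 2D polaron has been studied at $T=0$ by Monte Carlo and variational methods \cite{Ardila,Nakano}. At $T>0$ it has been treated in finite systems by kinetic equations \cite{Lausch}, classical-field simulations \cite{Comaron} and ladder resummation \cite{Velasco}. These works do not determine the infrared line shape. The immobile impurity is exactly solvable, being the independent-boson model \cite{Mahan}. For a mobile one the usual tool is a linked-cluster expansion truncated without a remainder estimate \cite{Mahan,Robinson}, as in one dimension \cite{Kantian,Gotta}. Two-phonon scattering is known to cause friction of heavy particles \cite{CastroNeto} and dephasing of localized emitters \cite{Muljarov}. The closest rigorous long-time results concern the diffusion of weakly coupled heavy lattice particles in three or more dimensions \cite{DeRoeck}.

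In the present paper we bound the remainder of the linked-cluster expansion for a heavy impurity, at any coupling and up to times of any power of its mass. This gives the exponent at every subsonic momentum, a damping that one-loop theory misses, and the shape of the line. A separate argument excludes a quasiparticle pole for any mass.

\section{Formulation}

We use the model of Ref.~\cite{Pastukhov} with $\hbar=1$ and $\beta=1/T$, omitting the mean-field shift:
\begin{equation}\label{H}
H=\frac{\hat p^2}{2M}+H_B+V(x),\qquad H_B=\sum_{k\ne0}E_kb_k^\dagger b_k,\qquad
V(x)=\frac1{\sqrt A}\sum_{k\neq0}w_k\,(b_ke^{ik\cdot x}+{\rm h.c.}).
\end{equation}
Here $A$ is the area, $E_k=\sqrt{\varepsilon_k^2+2ng\varepsilon_k}$, $\varepsilon_k=k^2/2m$ and $w_k^2=n\tilde g^2\chi(|k|)\varepsilon_k/E_k$. The density is $n$, the boson--boson and boson--impurity $t$-matrices are $g$ and $\tilde g\ne0$, and the sound velocity is $c=\sqrt{ng/m}$. We take the cutoff $\chi\ge0$ to be smooth and even, with $\chi(0)=1$ and support in $[-\Lambda,\Lambda]$. The Green's function is the $A\to\infty$ limit of
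\[
G(p,t)=\frac{{\rm Tr}_B\big[e^{-\beta H_B}e^{itH_B}\langle p|e^{-itH}|p\rangle\big]}{{\rm Tr}_B\,e^{-\beta H_B}},\qquad
G_{ret}(z,p)=-i\int_0^\infty dt\,e^{izt}G(p,t).
\]

Emission and absorption are combined in the standard way \cite{Araki}. Write $k=re$, where $e$ is a unit vector and $r\in\mathbb R$, and put
\begin{equation}
\omega(r)=cr\sqrt{1+\frac{r^2}{4m^2c^2}},\qquad d\nu=|r|\rho(r)\,dr\,de,\qquad
\rho(r)=\frac{n\tilde g^2\chi(r)\,r^2}{8\pi^2m\,\omega\,(1-e^{-\beta\omega})}.
\end{equation}
Then $\langle V(x,\tau)V(0,0)\rangle=\int d\nu\,e^{ik\cdot x-i\omega\tau}$. The function $\rho$ is smooth, and
\begin{equation}
\rho(0)=\frac{c^2\eta_0}{4\pi},\qquad \eta_0=\frac{mT}{2\pi n}\frac{\tilde g^2}{g^2},
\end{equation}
where $\eta_0$ is the exponent of Ref.~\cite{Pastukhov}.

By Wick's theorem the bath can be replaced by the vacuum $|0\rangle$ of the Fock space over $L^2(d\nu)$. Let $\hat N$, $P$ and $L_B$ be the sums of $1$, $k$ and $\omega$ over its quanta. At fixed total momentum \cite{LLP},
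\begin{equation}\label{L}
G(p,t)=\langle0|e^{-itL_p}|0\rangle,\qquad L_p=\frac{(p-P)^2}{2M}+L_B+a(1)+a^\dagger(1).
\end{equation}
The coupling is bounded by $C(\hat N+1)^{1/2}$, and the other terms conserve $\hat N$. Hence the real-time Dyson series converge, uniformly in $A$, and the moments of $\hat N$ grow at most polynomially in time.

For the rest of this section $M$ is large, $p=Mv$, and $|v|\le v_*<v_1<v_0<c$ with $v_*,v_1,v_0$ fixed. The constants $C,\zeta>0$ may change from line to line. They depend on the fixed parameters and on the order of the expansion, but not on $M$, $v$, $t$ or $A$.

\emph{Exact recursion.}
A phonon line $\ell$ consists of a mode $(r,e)$ and an interval $I=[s,s']\subset[0,t]$ of length $\tau$. It has weight $d\ell=ds\,ds'\,d\nu\,e^{-i\omega\tau}$ and carries the time-dependent momentum $j_\ell=k\mathbf 1_I$. For vector-valued step functions put $(j,j')=\int_0^tj\cdot j'\,ds$ and define
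\begin{equation}\label{series}
Q[j]=\exp\Big\{i\int_0^t v\cdot j\,ds-\frac{i(j,j)}{2M}\Big\},\qquad
\mathcal G[j]=\sum_{l\ge0}\frac{(-1)^l}{l!}\int d\ell_1\cdots d\ell_l\,Q[j+j_1+\dots+j_l].
\end{equation}
Up to the phase $e^{ip^2t/2M}$, this is the Wick series of the vacuum amplitude for the generator $L_{p-j(s)}$. In particular $\mathcal G\equiv\mathcal G[0]=e^{ip^2t/2M}G(p,t)$.

Since $Q[j+j']=Q[j]Q[j']e^{-i(j,j')/M}$, differentiating $\mathcal G[\theta j]/Q[\theta j]$ in $\theta$ and integrating back gives
\begin{equation}\label{rec}
\mathcal G[j]=Q[j]\,\mathcal G+\frac iM\int_0^1d\theta\,\frac{Q[j]}{Q[\theta j]}\int d\ell\,(j,j_\ell)\,\mathcal G[\theta j+j_\ell].
\end{equation}
Also $\partial_t\mathcal G=-\int'd\ell_1\,\mathcal G[j_1]$, where the prime fixes the right end of $I_1$ at $t$. Iterating (\ref{rec}) $2N$ times, we obtain the identity
\begin{equation}\label{ode}
\partial_t\mathcal G=\mathcal G\sum_{l=1}^{2N}\sigma_l(t)+S_{2N+1}[\mathcal G],\qquad \sigma_l=S_l[Q].
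\end{equation}
Here, with $J_1=j_1$, $J_{a+1}=\theta_aJ_a+j_{a+1}$ and $0\le\theta_a\le1$,
\begin{equation}\label{S}
S_l[X]=-\Big(\frac iM\Big)^{l-1}\int'd\ell_1\int\prod_{a=1}^{l-1}\Big\{d\theta_a\,d\ell_{a+1}\,\frac{Q[J_a]}{Q[\theta_aJ_a]}\,(J_a,j_{a+1})\Big\}X[J_l].
\end{equation}
The remainder in (\ref{ode}) contains the exact amplitude. Unitarity alone gives a bound that grows with $t$. To remove this growth we show that the impurity cannot catch up with the sound it emits.

\emph{The impurity stays subsonic.}
Let $K_0(q)=q^2/2M$ for $|q|\le Mv_0$ and $K_0(q)=v_0|q|-Mv_0^2/2$ otherwise. Let $K+1$ be the convolution of $K_0$ with a Gaussian of variance $M$ per component. Then $K$ is entire, and for real $q,\kappa$
\begin{equation}\label{K}
|\nabla K(q)|\le v_0,\qquad |K(q+i\kappa)-K(q)|\le v_0|\kappa|e^{\kappa^2/2M},\qquad K_0-1\le K\le \frac{q^2}{2M}.
\end{equation}
Moreover $q^2/2M-K\le Ce^{-\zeta M}$ for $|q|\le Mv_1+1$.

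Let $\mathcal G_K[j]$ be the amplitude with kinetic energy $K$ and the same phase $e^{ip^2t/2M}$. It is entire in the values of $j$. By (\ref{K}), a bounded imaginary part of $j$ is a bounded perturbation of a self-adjoint generator, so
\begin{equation}\label{type}
|\mathcal G_K[j]|\le\exp\Big\{(v_0+C/M)\int_0^t|{\rm Im}\,j|\,ds\Big\}.
\end{equation}
We claim that for real $j$ made of at most $l$ jumps, each of size at most $\Lambda$,
\begin{equation}\label{trunc}
|\mathcal G[j]-\mathcal G_K[j]|\le C(1+t)^Ce^{-\zeta M}.
\end{equation}

To prove this, return to finite $A$. Put $H_0=K(\hat p)+H_B$, $H_K=H_0+V$ and $Z_0={\rm Tr}\,e^{-\beta H_0}$, and let $\Pi$ project on $|\hat p|>Mv_1$. Each jump of $j$ is a kick $T_a=e^{-ik_a\cdot x}$. The evolution is therefore $U=U_lT_l\cdots U_1T_1U_0$, with $U_a$ generated by $H_K$. Take an integer $R>l+1$ and set $y_a=\beta/2-(a+1)\beta/2R$. Then
\begin{equation}\label{fact}
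\Pi Ue^{-\beta H_0/2}=\Pi e^{-y_lH_K}\,U_lB_l\cdots U_1B_1U_0B_0,
\end{equation}
where $B_0=e^{y_0H_K}e^{-\beta H_0/2}$ and $B_a=e^{y_aH_K}T_ae^{-y_{a-1}H_K}$.

We define the $B_a$ by their Dyson series in $V$ and estimate them in the Schatten norm $\|\cdot\|_{2R}$. Consider a trace containing $2\mu$ operators $V$, at most $2R$ kicks, and factors $e^{-yH_0}$ with $\sum y=\beta$ and $\sum|y|\le2R\beta$. It has $(2\mu-1)!!$ Wick pairings, and each contraction is bounded because $|\omega|$ is. The impurity momenta in the trace differ by at most $(2\mu+2R)\Lambda$. Since $K$ is Lipschitz, the kinetic factors give at most $C^{\mu+1}e^{-\beta K(q)}$, where $q$ is any one of these momenta. The trace is thus at most $(2\mu-1)!!\,C^{\mu+1}Z_0$.

It follows that the term of order $\mu$ in $B_a$ has norm at most $C^{\mu+1}Z_0^{1/2R}/\sqrt{\mu!}$, so $\|B_a\|_{2R}\le CZ_0^{1/2R}$. This convergence also justifies (\ref{fact}), factor by factor, by analytic continuation from imaginary $y_a$. Jensen's inequality and the same trace estimate give
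\[
\|\Pi e^{-y_lH_K}\|_{\beta/y_l}^{\beta/y_l}\le{\rm Tr}\,\Pi e^{-\beta H_K}\le C\,{\rm Tr}\,\Pi e^{-\beta H_0}.
\]
With $\epsilon=(l+1)/R$, H\"older's inequality applied to (\ref{fact}) now yields
\[
Z_0^{-1}\|\Pi Ue^{-\beta H_0/2}\|_2^2\le C\big(Z_0^{-1}\,{\rm Tr}\,\Pi e^{-\beta H_0}\big)^{1-\epsilon}.
\]

Let $\psi_p(s)$ be the vacuum evolved with kinetic energy $K(q)$, where $q=p-j(s)-P$ is the impurity momentum. As $A\to\infty$ the last inequality becomes
\[
\int d^2p'\,e^{-\beta K(p')}\,\|\mathbf 1(|q|>Mv_1)\psi_{p'}(s)\|^2\le CM^Ce^{-(1-\epsilon)\beta Mv_1^2/2}.
\]
Choose $R$ so that $(1-\epsilon)v_1^2>v_*^2$. Restrict $p'$ to a disc of radius $e^{-\zeta M}$ about $p$, with $\zeta$ small. On this disc $K(p')\le Mv_*^2/2+C$ and $\|\psi_p-\psi_{p'}\|\le v_0s|p-p'|$. Hence
\[
\|\mathbf 1(|q|>Mv_1+1)\psi_p(s)\|\le C(1+s)e^{-\zeta M}.
\]
By Duhamel's formula the left side of (\ref{trunc}) is at most $\int_0^tds\,\|[q^2/2M-K(q)]\psi_p(s)\|$. For $|q|\le Mv_1+1$ the bracket is exponentially small. For the other $q$ we use the last bound, the Cauchy--Schwarz inequality, $|q|\le CM+\Lambda\hat N$ and the polynomial bounds on $\hat N$. This proves (\ref{trunc}).

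\emph{Decay of the phonon lines.}
Let $F(k_1,\dots,k_l)$ be entire. Suppose that $|F|\le\exp\{v_2\sum_a\tau_a|{\rm Im}\,k_a|\}$ for $|k_a|\le\Lambda+1$, with a fixed $v_2<c$. If $\mathcal P_a$ are monomials of degrees $d_a$, then
\begin{equation}\label{cone}
\Big|\int\prod_a\big\{d\nu_a\,\mathcal P_a(k_a)\,e^{-i\omega_a\tau_a}\big\}F\Big|\le C\prod_a(1+\tau_a)^{-2-d_a}.
\end{equation}
To see this, fix the directions $e_a$ and consider one variable. Since $\omega'\ge c$, there are $y_*\le1$ and $\zeta>0$ such that ${\rm Im}\,\omega(r-iy)\le-(v_2+\zeta)y$ for $|r|\le\Lambda$ and $0\le y\le y_*$. Extend $\rho$ to $r-iy$ by its Taylor polynomial of order $d+1$ about $r$. The extension vanishes at $|r|=\Lambda$ and its $\bar\partial$ derivative is $O(y^{d+1})$. All other factors are analytic in each rectangle $0<\pm r<\Lambda$, $0<y<y_*$.

Stokes' formula writes the $r$ integral as contributions from the side $r=0$, the interiors and the side $y=y_*$. The first two are bounded by $C\int_0^{y_*}y^{d+1}e^{-\zeta y\tau}dy$ and the third by $Ce^{-\zeta y_*\tau}$. Using this representation in every variable gives (\ref{cone}).

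We apply (\ref{cone}) to $F=X[J_l]\prod_aQ[J_a]/Q[\theta_aJ_a]$, with $X=Q$ or $X=\mathcal G_K$. Both choices obey (\ref{type}). We have $J_l=\sum_a\Theta_aj_a$ with $0\le\Theta_a\le1$, and by telescoping $\sum_{a<l}(1-\theta_a)J_a=\sum_a(1-\Theta_a)j_a$. The coefficient of $\tau_a|{\rm Im}\,k_a|$ in the bound on $\ln|F|$ is therefore at most $(1-\Theta_a)|v|+\Theta_av_0+C/M$. This is less than $c$ for large $M$.

The product $\prod_a(J_a,j_{a+1})$ is a sum over trees on the $l$ lines, with coefficients in $[0,1]$. Each edge $ab$ contributes $k_a\cdot k_b\,|I_a\cap I_b|$, so a line of degree $d_a$ carries $d_a$ powers of $k_a$. The integral of $|I_a\cap I_b|$ over the position of $I_b$ is at most $\tau_a\tau_b$. Integrating from the leaves to the root leaves $\prod_a\int d\tau_a\,\tau_a^{d_a}(1+\tau_a)^{-2-d_a}$, which is finite. Together with (\ref{trunc}) this gives
\begin{equation}\label{bounds}
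|\sigma_l(t)|\le CM^{1-l},\qquad |\sigma_l(t)-\sigma_l(\infty)|\le\frac{CM^{1-l}}{1+t},\qquad
|S_{2N+1}[\mathcal G]|\le CM^{-2N}\quad(t\le M^N).
\end{equation}
The middle bound holds because a connected set of intervals that ends at $t$ and does not fit in $[0,t]$ has some $\tau_a>t/l$.

\section{Results and discussion}

The main result is the following. Fix any coupling $\tilde g\ne0$, any $T>0$, any $v_*<c$ and any integer $N\ge2$. As $M\to\infty$, uniformly for $p=Mv$ with $|v|\le v_*$ and for $0\le t\le M^N$,
\begin{equation}\label{main}
G(p,t)=e^{-i\xi_pt-\Gamma_pt-\Phi_v(t)}\Big[1+O\Big(\frac{\ln M}{M}\Big)\Big]+O(M^{-N}).
\end{equation}
With $\Omega=\omega-v\cdot k$, the real constants $\xi_p,\Gamma_p$ and the function $\Phi_v$ are
\begin{align}
\xi_p&=\frac{p^2}{2M}-\int\frac{d\nu}{\Omega}+O(M^{-1}),\label{xi}\\
\Gamma_p&=\frac{\pi}{2M^2}\int d\nu\,d\nu'\,\frac{(k\cdot k')^2}{\Omega^2\,\Omega'^2}\,\delta(\Omega+\Omega')+O(M^{-3}),\label{Gamma}\\
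\Phi_v(t)&=\int d\nu\,\frac{1-e^{-i\Omega t}}{\Omega^2}=\eta\ln\frac t{t_0}+O(t^{-1}),\qquad
\eta=\frac{\eta_0}{(1-v^2/c^2)^{3/2}}.\label{Phi}
\end{align}
The time $t_0>0$ does not depend on $M$, and the integral in (\ref{Gamma}) is strictly positive.

\emph{Exponent.}
For fixed $e$ the function $\Omega$ is smooth in $r$, vanishes at $r=0$, and has derivative at least $c-|v|$. Hence $\int d\nu\,\delta(u-\Omega)=|u|D(u)$ with $D$ smooth and compactly supported, and
\[
D(0)=\rho(0)\int\frac{de}{(c-v\cdot e)^2}=\frac\eta2 .
\]
Integration by parts gives $\Phi_v'(t)=i\int du\,{\rm sgn}(u)D(u)e^{-iut}=\eta/t+O(t^{-2})$. By the Riemann--Lebesgue lemma ${\rm Im}\,\Phi_v\to0$. This proves the asymptotics in (\ref{Phi}).

\emph{Energy and damping.}
Replace $\nu$ by $\lambda\nu$ in (\ref{ode}) and compare powers of $\lambda$. This identifies $\sigma_l$ with the $l$-line term of $\partial_t\ln\mathcal G$. The series (\ref{series}) describes a gas of lines with pair weights $1+f_{ab}$, where $f_{ab}=e^{-i(j_a,j_b)/M}-1$. Mayer's formula therefore gives
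\begin{equation}\label{mayer}
\sigma_l(\infty)=\frac{(-1)^l}{l!}\int\prod_a\big\{d\tau_a\,d\nu_a\,e^{-i\Delta_a\tau_a}\big\}\,ds_2\cdots ds_l\sum_{\rm connected\ graphs}\ \prod_{ab}f_{ab}.
\end{equation}
Here $\Delta=\Omega+k^2/2M$, the $s_a\in\mathbb R$ are the positions of the intervals relative to $I_1$, and the mode integrals are done first.

Expand each $f_{ab}$ by Taylor's formula with integral remainder. Every factor $(j_a,j_b)/M$ beyond a spanning tree costs $O(1/M)$, because $|I_a\cap I_b|\le\tau_a$ is compensated in (\ref{cone}) by the extra $k_a$. Up to $O(M^{-3})$ we thus need only $l=1$, two orders of $l=2$, and the three trees with $l=3$. We use
\[
\int ds_2\,|I_1\cap I_2|=\tau_1\tau_2,\qquad
\int ds_2\,|I_1\cap I_2|^2=\int_{\mathbb R}dy\,(\tau_1-|y|)_+(\tau_2-|y|)_+ .
\]
For large $M$ we have $|\Delta|\ge\zeta|r|$. The $\tau$ integrals can then be done with a vanishing damping factor, by dominated convergence. With the real vector $B=\int d\nu\,k/\Delta^2$ we find
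\begin{align*}
\sigma_1(\infty)&=i\int\frac{d\nu}{\Delta},\\
\sigma_2(\infty)&=-\frac{iB^2}{2M}-\frac1{4M^2}\int_{\mathbb R}dy\int d\nu\,d\nu'\,\frac{(k\cdot k')^2}{\Delta^2\Delta'^2}\,e^{-i(\Delta+\Delta')|y|}+O(M^{-3}),\\
\sigma_3(\infty)&=\frac{i}{M^2}\int d\nu\,\frac{(B\cdot k)^2}{\Delta^3}+O(M^{-3}).
\end{align*}
Among the displayed terms only the $y$ integral has a real part, and this part contains $2\pi\delta(\Delta+\Delta')$. Replacing $\Delta$ by $\Omega$ in it costs $O(M^{-3})$, again by (\ref{cone}). Defining
\[
\sum_{l\le2N}\sigma_l(\infty)=-i(\xi_p-p^2/2M)-\Gamma_p,
\]
we obtain (\ref{xi}) and (\ref{Gamma}).

It remains to integrate (\ref{ode}). By (\ref{cone}), $\int d\nu\,(e^{-i\Delta\tau}-e^{-i\Omega\tau})=O(M^{-1}(1+\tau)^{-3})$. Hence $\int_0^t\sigma_1\,ds=\sigma_1(\infty)t-\Phi_v(t)+O(1/M)$. Using (\ref{bounds}) for $l\ge2$, we get for $t\le M^N$
\[
W(t)\equiv\int_0^t\sum_{l\le2N}\sigma_l\,ds=-i(\xi_p-p^2/2M)t-\Gamma_pt-\Phi_v(t)+O(\ln M/M).
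\]
Since $\Gamma_p>0$ and ${\rm Re}\,\Phi_v=\eta\ln(1+t)+O(1)$, we have ${\rm Re}[W(t)-W(s)]\le C$ for $s\le t$. Therefore
\[
|\mathcal G-e^{W(t)}|=\Big|\int_0^tds\,e^{W(t)-W(s)}S_{2N+1}[\mathcal G](s)\Big|\le CtM^{-2N}\le CM^{-N},
\]
which completes the proof of (\ref{main}).

Equation (\ref{Gamma}) is the golden-rule damping due to absorption of one thermal phonon and emission of another. Although it is of fourth order in $\tilde g$, it is the exact leading term in $1/M$ at every coupling. At $p=0$, with Bose occupation numbers $n_k$, this term is
\begin{equation}
\Gamma_0=\frac1{8\pi M^2}\int_0^\infty dk\,\frac{k^6w_k^4\,n_k(1+n_k)}{E_k^4\,dE_k/dk}
\simeq\frac{\pi^5}{30}\,\frac{\eta_0^2\,T^3}{(Mc^2)^2}\propto\frac{T^5}{M^2}.
\end{equation}
The second form holds for $T\ll mc^2,c\Lambda$ and uses $\int_0^\infty x^4e^x(e^x-1)^{-2}dx=4\pi^4/15$. By contrast, the one-loop damping of a polaron at rest \cite{Pastukhov} is nonzero only for $M<m$.

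\emph{Line shape.}
Let $\eta<1$, the range in which the branch point of Ref.~\cite{Pastukhov} would be a divergence. Take ${\rm Im}\,z\ge M^{-N}$. We use (\ref{main}) with $N+1$ in place of $N$, and $|G|\le1$ at later times. The difference $e^{-\Phi_v}-(t/t_0)^{-\eta}$ is integrable, so uniformly in $z$
\begin{equation}\label{ret}
G_{ret}(z,p)=\frac{-i\mathcal A}{[\Gamma_p-i(z-\xi_p)]^{1-\eta}}+O\Big(1+\Gamma_p^{\eta-1}\frac{\ln M}M\Big),\qquad
\mathcal A=t_0^\eta\int_0^\infty s^{-\eta}e^{-s}ds.
\end{equation}
The first term dominates throughout $|z-\xi_p|\le1/M$, a window containing of order $M$ linewidths. At detuning $u$ in this window and resolution $M^{-N}$ with $N\ge3$, the spectral function is
\begin{equation}
-\frac1\pi\,{\rm Im}\,G_{ret}\simeq\frac{\mathcal A}{\pi}\,\frac{\cos[(1-\eta)\arctan(u/\Gamma_p)]}{(u^2+\Gamma_p^2)^{(1-\eta)/2}} .
\end{equation}
The conjectured law $|u|^{\eta-1}$ therefore holds on both wings, $|u|\gg\Gamma_p$. It fails at the center, where the line saturates at a height of order $M^{2(1-\eta)}$. The branch point of (\ref{ret}) lies at $\xi_p-i\Gamma_p$.

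\emph{Quasiparticle residue at arbitrary mass.}
We now let $M>0$ be arbitrary and drop the restriction on $p$. We show that for any $\tilde g\ne0$ and $T>0$ the spectral function has no delta peak, for almost every $p$. This is a thermal counterpart of the infrared absence of one-particle states at $T=0$ \cite{Frohlich}; see also Ref.~\cite{NRT} on sharp quasiparticles at $T>0$. The argument is of Mermin--Wagner type \cite{MW}: a sound wave that hardly changes the state of the bath would reverse the sign of a stable polaron.

First we bound the kinetic energy. At finite $A$, start from the Gibbs state of $\hat p^2/2M+H_B$, with partition function $Z$, and evolve with $H$. Energy and entropy $S$ are conserved, so $\langle H\rangle_t-TS=-T\ln Z$. Put $H'=H-\hat p^2/4M$. The Gibbs variational principle gives $\langle H'\rangle_t-TS\ge-T\ln{\rm Tr}\,e^{-\beta H'}$. The Golden--Thompson inequality bounds $Z^{-1}{\rm Tr}\,e^{-\beta H'}$ by $2\exp(\beta\int d\nu/\omega)$ as $A\to\infty$. Consequently, for all $t$,
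\[
\frac{\beta}{2\pi M}\int d^2p\,e^{-\beta p^2/2M}\,\big\|(p-P)e^{-itL_p}|0\rangle\big\|^2\le4M\Big(T\ln2+\int\frac{d\nu}\omega\Big).
\]
The projection of $|0\rangle$ on an eigenspace of $L_p$ with eigenvalue $\xi$ is the limit of $t^{-1}\int_0^te^{-is(L_p-\xi)}|0\rangle\,ds$. By Fatou's lemma and the closedness of $P$, all such projections lie in the domain of $P$ for almost every $p$.

Suppose that delta peaks occur on a set of momenta of positive measure. Choose measurably a peak position $\xi_p$, and let $\Psi_p$ be the corresponding normalized projection of $|0\rangle$. By Lusin's theorem there is a compact set $\Sigma$ of positive measure on which $\Psi_p$ is continuous, $\|P\Psi_p\|$ is bounded and $|\langle\Psi_{p'}|\Psi_p\rangle|\ge1/2$. The identity
\[
M(\xi_p-\xi_{p'})\langle\Psi_{p'}|\Psi_p\rangle=(p-p')\cdot\langle\Psi_{p'}|\tfrac12(p+p')-P|\Psi_p\rangle
\]
shows that $\xi_p$ is Lipschitz on $\Sigma$. Its Lipschitz extension has a gradient $v_p$ almost everywhere. Fix $v$ in the essential range of $v_p$ on $\Sigma$.

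Now restore the impurity coordinate. The generator $\mathcal L=\hat p^2/2M+L_B+a(e^{-ik\cdot x})+a^\dagger(e^{-ik\cdot x})$ equals $L_p$ at total momentum $p$. Wave packets $f(p)\Psi_p$ with $f\in L^2(\Sigma)$ form an invariant subspace $\mathcal S$. On this subspace, for fixed $y$ and $\kappa\in\mathbb R^2$,
\begin{equation}\label{ball}
e^{iyt\mathcal L}\,e^{i\kappa\cdot x/t}\,e^{-iyt\mathcal L}\to e^{iy\kappa\cdot v_p}\qquad\text{strongly as }t\to\infty .
\end{equation}
Indeed, at momentum $p$ the left side gives $e^{iyt(L_p-\xi_{p'})}f(p')\Psi_{p'}$ with $p'=p-\kappa/t$. Translations are continuous in $L^2$, so $f(p')\Psi_{p'}$ may be replaced by $f(p)\Psi_p$. Dominated convergence then gives (\ref{ball}).

For a large constant $X$ define
\[
h_0(u,e)=\int_0^1e^{iu(c-v\cdot e)y}dy,\qquad I_X=\rho(0)\int de\int_{-X}^X|u|\,|h_0|^2du .
\]
Since $\rho(0)>0$, the integral $I_X$ diverges at least logarithmically with $X$. Put $h(r,e)=(\pi t/2I_X)\,h_0(rt,e)\,\mathbf 1(|r|<X/t)$. Then $\|h\|^2\to\pi^2/4I_X$ as $t\to\infty$. The displacement $\mathcal W(h)=e^{a^\dagger(h)-a(h)}$ adds the classical wave $\varphi(x,s)=2\,{\rm Re}\int d\nu\,h\,e^{ik\cdot x-i\omega s}$ to the potential, so that
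\[
Y\equiv e^{it\mathcal L}\,\mathcal W(e^{-i\omega t}h)^\dagger\,e^{-it\mathcal L}\,\mathcal W(h)
=\mathcal T\exp\Big\{-i\int_0^t e^{is\mathcal L}\varphi(x,s)e^{-is\mathcal L}ds\Big\}.
\]

The function $t\varphi$ is uniformly bounded, so (\ref{ball}) may be applied term by term in the Dyson series of $Y$. Thus $Y\to e^{-i\vartheta(v_p)}$ on $\mathcal S$, where
\[
\vartheta(v')=\frac{\pi\rho(0)}{I_X}\,{\rm Re}\int de\int_{-X}^X|u|\,du\;h_0(u,e)\int_0^1e^{-iu(c-v'\cdot e)y}dy .
\]
This function is continuous and $\vartheta(v)=\pi$. Taking $f$ supported where $v_p$ is close to $v$, we obtain for every $X$ a unit vector $\Psi\in\mathcal S$ with $\|Y\Psi+\Psi\|<1$ at large $t$.

On the other hand, for any unit vector $\Psi$ and any $n_0$,
\[
\|(\mathcal W(h)-1)\Psi\|\le2\|h\|\sqrt{n_0+1}+2\|\mathbf 1(\hat N>n_0)\Psi\|.
\]
The vectors $\Psi_p$, $p\in\Sigma$, form a compact set, so the last term tends to zero uniformly on the unit sphere of $\mathcal S$ as $n_0\to\infty$. Choose $n_0$ and then $X$ large. Since $\mathcal S$ is invariant, the bound applies to both displacements in $Y$. It gives $\|Y\Psi-\Psi\|<1$ at large $t$ for every unit vector of $\mathcal S$. This contradicts the previous paragraph, so the residue is zero for almost every $p$.

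\section{Conclusions}

We have shown that the 2D Bogoliubov--Fr\"ohlich polaron has no quasiparticle pole at $T>0$, for every mass and nonzero coupling and almost every momentum. For a heavy subsonic impurity we have also determined what replaces the pole. The logarithms exponentiate, with $\eta=\eta_0(1-v^2/c^2)^{-3/2}$, and two-phonon scattering shifts the resulting branch point to $\xi_p-i\Gamma_p$.

The line shape is established for large $M$ and for frequency resolutions down to any fixed power of $1/M$. Its form for $M\sim m$ remains open. All statements concern the model (\ref{H}) with a smooth cutoff. In a real gas, direct two-phonon vertices and phonon interactions are also expected to contribute to the width.

\end{document}
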